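# Integral balancing and displacement rules for Grothendieck weights on arbitrary fans

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved an integral $K$-balancing condition and a product rule for Grothendieck weights on complete strongly unimodular fans. We extend both results, integrally and equivariantly, to every fan. The fan need not be smooth, simplicial or complete, and the displacement vector need not be generic. Each lattice index in the Fulton–Sturmfels formulas is replaced by a sum over a finite abelian group of that order. We also obtain a formula for pushforward along toric morphisms and closed formulas for the type $B$ permutohedral fan.

## 1. Introduction

### 1.1. Setting

Let $N$ be a lattice of rank $n$ with dual $M$. Let $\Sigma$ be a fan in $N_{\mathbb R}$, and let $X$ be its complex toric variety, with torus $T$. We write $\tau\le\sigma$ for the face relation, $\sigma^\circ$ for the relative interior, $U_\sigma$ for the affine chart and $V(\sigma)$ for the orbit closure. Put $N_\sigma=N\cap\operatorname{span}\sigma$ and $M(\sigma)=M\cap\sigma^\perp$.

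Let $G(X)$ and $G^T(X)$ be the Grothendieck groups of coherent and of equivariant coherent sheaves. The latter is a module over $R=\mathbb Z[M]=\bigoplus_m\mathbb Ze^m$, generated by the classes $x_\sigma=[\mathcal O_{V(\sigma)}]$.

For an $R$-module $A$, a function $g:\Sigma\to A$ is a *Grothendieck weight* if $x_\sigma\mapsto g(\sigma)$ extends to an $R$-linear map $G^T(X)\to A$. We denote this map by $g$ as well. Taking $A=R$ gives *equivariant* weights. Taking $A=\mathbb Z$, with every $e^m$ acting as $1$, gives the *ordinary* weights of Shah [Sh], which form $\operatorname{Hom}(G(X),\mathbb Z)$; see §2.2.

Let $\delta:X\to X\times X$ be the diagonal. If $A$ is a commutative $R$-algebra, weights are multiplied by the rule
$$(g_1g_2)(\xi)=\sum_i g_1(a_i)g_2(b_i)\qquad\text{when }\delta_*\xi=\sum_i a_i\boxtimes b_i .$$
This is well defined by the Künneth isomorphism [AP, Proposition 6.4]. For complete $X$, the ring of ordinary weights is the operational $K$-ring, which is $K(X)$ when $X$ is also smooth [AP, Theorems 1.2 and 1.3], [Sh].

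### 1.2. Previous results

For $\tau\in\Sigma$ and $w\in\tau^\perp$, put
$$\mathcal P_\tau(w)=\{\sigma>\tau:\ w\text{ is positive on every ray of }\sigma\text{ not in }\tau\}.$$
For $\gamma\in\Sigma$ and $v\in N_{\mathbb R}$, put
$$\mathcal D_\gamma(v)=\{(\sigma,\tau)\in\Sigma^2:\ \sigma\cap\tau=\gamma,\ (\sigma^\circ+v)\cap\tau^\circ\ne\emptyset\}.$$
Call $v$ *generic* if it lies in no proper subspace of the form $\operatorname{span}\sigma+\operatorname{span}\tau$. For generic $v$, using closed cones in place of relative interiors gives the same set $\mathcal D_\gamma(v)$ [W1, Lemma 5.2].

A smooth fan is *strongly unimodular* if every index $[N:N_\sigma+N_\tau]$ is $1$ or $\infty$. For complete strongly unimodular fans, Wang [W1, §§4–5] proved that the ordinary weights are the solutions of
$$\sum_{\sigma\in\mathcal P_\tau(q)}(-1)^{\dim\sigma}g(\sigma)=\sum_{\sigma\in\mathcal P_\tau(-q)}(-1)^{\dim\sigma}g(\sigma).\tag{1}$$
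Here $\tau\in\Sigma$, and $q\in M(\tau)$ pairs to $0$ or $\pm1$ with every primitive ray generator. Wang also proved that, for generic $v$,
$$(g_1g_2)(\gamma)=\sum_{(\sigma,\tau)\in\mathcal D_\gamma(v)}(-1)^{\dim\sigma+\dim\tau-n-\dim\gamma}g_1(\sigma)g_2(\tau).\tag{2}$$
Equivariant versions in the strongly unimodular setting appear in [W2, §3]. The hypothesis excludes all singular varieties, the Hirzebruch surface $\mathbb F_2$, and the type $B_n$ permutohedral varieties for $n\ge2$.

Beyond this class, Shah [Sh] obtained balancing and product formulas by transporting those of Fulton and Sturmfels [FS] through Riemann–Roch. Their coefficients are rational numbers built from constant terms of Todd series. Shah remarks that finding the relations among the $x_\sigma$ directly seems difficult. For smooth $X$, Hanlon, Hicks and Lazarev [HHL] resolve the diagonal by line bundles, which gives a formula for its class of a different kind.

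### 1.3. Twisted values

Our formulas use a combinatorial extension $\hat g$ of an arbitrary function $g:\Sigma\to A$. Put
$$W_\sigma=M+\sigma^\perp=\{\theta\in M_{\mathbb R}:\langle\theta,N_\sigma\rangle\subseteq\mathbb Z\}.$$
Let $F(\sigma,\theta)$ be an $A$-valued function that vanishes for $\theta\notin W_\sigma$. For $w\in\tau^\perp$, set
$$J_\tau F(w)=\sum_{\sigma\in\mathcal P_\tau(w)}(-1)^{\dim\sigma-\dim\tau}\sum_{0\le t<1}F(\sigma,tw)\;-\sum_{\sigma\in\mathcal P_\tau(-w)}(-1)^{\dim\sigma-\dim\tau}\sum_{0<t\le1}F(\sigma,tw).$$
The sums are finite, because $tw\in W_\sigma$ forces $t\langle w,u\rangle\in\mathbb Z$ for a ray generator $u$ with $\langle w,u\rangle\neq0$. They involve only cones strictly larger than $\tau$.

Choose a basis of each $M(\sigma)$, and let $\Pi_\sigma\subset\sigma^\perp$ consist of the points with coordinates in $[0,1)$. Each $\theta\in W_\sigma$ is uniquely $m+w$ with $m\in M$ and $w\in\Pi_\sigma$. By descending induction on $\dim\sigma$, define
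$$\hat g(\sigma,m+w)=e^m\bigl(g(\sigma)+J_\sigma\hat g(w)\bigr),\qquad \hat g(\sigma,\theta)=0\ \text{ for }\theta\notin W_\sigma.\tag{3}$$
In particular $\hat g(\sigma,m)=e^mg(\sigma)$ for $m\in M$.

Unfolding (3) gives a finite signed count. A *path* is a sequence $(\sigma_i,\theta_i)_{i=0}^k$, with $k\geq0$ and $\theta_i=m_i+w_i\in W_{\sigma_i}$ decomposed as above, in which each step has one of two types:

- *positive*: $\sigma_{i+1}\in\mathcal P_{\sigma_i}(w_i)$ and $\theta_{i+1}\in[0,w_i)$;
- *negative*: $\sigma_{i+1}\in\mathcal P_{\sigma_i}(-w_i)$ and $\theta_{i+1}\in(0,w_i]$.

Then
$$\hat g(\sigma,\theta)=\sum_{\text{paths starting at }(\sigma,\theta)}(-1)^{\dim\sigma_k-\dim\sigma+\#\{\text{negative steps}\}}\,e^{m_0+\dots+m_k}\,g(\sigma_k).\tag{4}$$

### 1.4. New results

**Theorem A (balancing).** *Let $\Sigma$ be any fan. For each $\tau\in\Sigma$, let $S_\tau$ be any generating set of $M(\tau)$. A function $g:\Sigma\to A$ is a Grothendieck weight if and only if, for all $\tau$ and all $q\in S_\tau$,*
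$$\begin{aligned}(e^q-1)g(\tau)={}&\sum_{\sigma\in\mathcal P_\tau(q)}(-1)^{\dim\sigma-\dim\tau}\sum_{j=0}^{d_\sigma-1}\hat g\Bigl(\sigma,\frac{jq}{d_\sigma}\Bigr)\\&-\sum_{\sigma\in\mathcal P_\tau(-q)}(-1)^{\dim\sigma-\dim\tau}\sum_{j=1}^{d_\sigma}\hat g\Bigl(\sigma,\frac{jq}{d_\sigma}\Bigr),\end{aligned}\tag{5}$$
*where $d_\sigma=[\mathbb Z:\langle q,N_\sigma\rangle]$. Equivalently, these relations among the $x_\sigma$ present the $R$-module $G^T(X)$. With all $e^m=1$, they present the group $G(X)$, including its torsion. If $g$ is a weight, then $\hat g$ does not depend on the chosen bases.*

**Theorem B (product rule).** *Let $\Sigma$ be any fan, and let $g_1,g_2$ be weights with values in a commutative $R$-algebra. For generic $v$,*
$$(g_1g_2)(\gamma)=\sum_{(\sigma,\tau)\in\mathcal D_\gamma(v)}(-1)^{\dim\sigma+\dim\tau-n-\dim\gamma}\sum_{\theta\in H_{\sigma\tau}}\hat g_1(\sigma,\theta)\,\hat g_2(\tau,-\theta),\tag{6}$$
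*where $H_{\sigma\tau}=(W_\sigma\cap W_\tau)/M$ is a group of order $[N:N_\sigma+N_\tau]$. More generally, for every $v\in N_{\mathbb R}$ and $\eta\in M_{\mathbb R}$,*
$$\widehat{g_1g_2}(\gamma,\eta)=\sum_{(\sigma,\tau)\in\mathcal D_\gamma(v)}(-1)^{\operatorname{rk}(N_\sigma\cap N_\tau)-\dim\gamma}\int_{M_{\mathbb R}/M}\hat g_1(\sigma,\theta)\,\hat g_2(\tau,\eta-\theta)\,d\epsilon(\theta).\tag{7}$$

The integral is taken with respect to Euler characteristic, so it is a finite sum with integer coefficients (§2.1). We deduce Theorem B from a formula for toric morphisms, Theorem C in §5.

Substituting (4) turns (5) and (6) into formulas in the untwisted values alone. For ordinary weights, every coefficient is an integer, given by a signed count of paths or of pairs of paths. The coefficients are local. For example, the coefficient of $g_1(\alpha)g_2(\beta)$ depends only on $v,\gamma,\alpha,\beta$ and the bases chosen for the faces of $\alpha$ and $\beta$.

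When all $d_\sigma=1$ and all $H_{\sigma\tau}=0$, the ordinary versions of (5) and (6) are exactly (1) and (2). In general, their leading terms are the Fulton–Sturmfels formulas. For smooth $X$ and $v=0$, $\gamma=0$, $\eta=0$, formula (7) is the identity given by the resolution of [HHL]. Thus (7) contains that identity and Wang's rule as its two extreme cases.

Proposition 9 shows that (2) fails on every smooth projective fan outside Wang's class, even after inserting lattice indices.

**Sources of ideas.** The sheaves used below are the Thomsen sheaves [Tn], or conic modules [BG], of the orbit closures. Comparing $K$-classes through indicator functions of polyhedra follows Morelli [Mo]. Lattice points gained and lost under translation of a polytope are studied in [dVY]. The polytope identity in §5 is inclusion–exclusion for a coherent subdivision in the sense of [BS].

## 2. Preliminaries

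We write $\mathbf 1[\,\cdot\,]$ for the truth value of a statement.

### 2.1. The Euler valuation

There is a unique finitely additive function $\epsilon$ on Boolean combinations of polyhedra that equals $1$ on every nonempty closed convex polyhedron [Ba, §I.7]. By uniqueness it is affinely invariant. If $C$ is a nonempty closed polyhedron containing no line, then
$$\epsilon(C^\circ)=\begin{cases}(-1)^{\dim C}&\text{if }C\text{ is bounded},\\0&\text{otherwise.}\end{cases}\tag{8}$$

The bounded case is Euler's relation. In the unbounded case, choose a closed half-space $H$ that contains all vertices of $C$ in its interior and has $C\cap H$ bounded. Every nonempty face meets $H$, and the indicator of $C^\circ$ is an integer combination of indicators of faces. Hence
$$\epsilon(C^\circ)=\epsilon(C^\circ\cap H)=(-1)^{\dim C}+(-1)^{\dim C-1}=0.$$

Let $F$ be an $M$-periodic function from $M_{\mathbb R}$ to an abelian group, constant on the cells of a locally finite hyperplane arrangement. Define
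$$\int_{M_{\mathbb R}/M}F\,d\epsilon=\sum_a\epsilon\bigl(\Pi\cap F^{-1}(a)\bigr)\,a,$$
where $\Pi$ is any half-open fundamental parallelepiped for $M$. By additivity and translation invariance, this is independent of $\Pi$. It is additive in $F$ and commutes with group homomorphisms. If $F$ has finite support modulo $M$, the integral is the sum of its values.

**Lemma 1.** *Let $K$ be a strongly convex polyhedral cone and $w$ a linear function. Then*
$$\sum_F(-1)^{\dim F}=-\mathbf 1[w\text{ takes a positive value on }K],$$
*where $F$ runs over the nonzero faces of $K$ such that $w>0$ on $F\setminus\{0\}$.*

*Proof.* The polyhedron $K\cap\{w=1\}$ is the disjoint union of the sets $F^\circ\cap\{w=1\}$ over all faces $F$. When such a set is nonempty, it is the relative interior of a polyhedron of dimension $\dim F-1$ with recession cone $F\cap w^\perp$. So it is nonempty and bounded exactly for the faces in the sum. Apply $\epsilon$ and (8). ∎

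### 2.2. Grothendieck groups

We use two standard facts for a torus $S$ [Th]. If $Z\subset Y$ is closed and invariant, the sequence $G^S(Z)\to G^S(Y)\to G^S(Y\setminus Z)\to0$ is exact. If $V$ is a representation, pullback gives $G^S(Y)\cong G^S(Y\times V)$.

Applied to $X\times T\subset X\times\mathbb A^n$, these give the known identity [Me]
$$G(X)=G^T(X\times T)=G^T(X)\otimes_R\mathbb Z.\tag{9}$$

The sections of an equivariant sheaf over $U_\rho$ are $M$-graded. In our convention the character $m$ has degree $m$, and $e^m$ raises degrees by $m$. For $\rho\in\Sigma$ and $m\in M$, there is a homomorphism
$$h_{\rho,m}:G^T(X)\to\mathbb Z,\qquad[\mathcal F]\mapsto\dim\Gamma(U_\rho,\mathcal F)_m .$$
The dimension is finite because the graded pieces of $\mathbb C[\rho^\vee\cap M]$ have dimension at most one.

**Lemma 2.**

1. *For any homomorphism of tori $S\to T$, the $x_\sigma$ generate $G^S(X)$ over the representation ring $R(S)$.*
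2. *Let $B_\sigma\subset M$ be a set of representatives for $M/M(\sigma)$. The classes $e^bx_\sigma$, with $\sigma\in\Sigma$ and $b\in B_\sigma$, form a $\mathbb Z$-basis of $G^T(X)$.*
3. *A class in $G^T(X)$ killed by every $h_{\rho,m}$ is zero.*

*Proof.* Each $T$-orbit $O_\sigma\cong(\mathbb C^*)^d$ is an invariant open subset of a representation of $S$. So its structure sheaf generates $G^S(O_\sigma)$ over $R(S)$. Adding one orbit at a time and using the exact sequence proves part 1.

For $q\in M(\sigma)$, the character $q$ is an invertible function on $O_\sigma$, so $e^q$ acts trivially on $G^T(O_\sigma)$. The same induction therefore shows that the classes in part 2 generate.

Let $\xi=\sum n_{\sigma,b}\,e^bx_\sigma$ with some coefficient nonzero. Choose $n_{\sigma,b}\ne0$ with $\sigma$ minimal. We have
$$h_{\sigma,b}(e^{b'}x_{\sigma'})=\mathbf 1[\sigma'\le\sigma,\ b-b'\in\sigma^\vee\cap\sigma'^\perp].$$
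Hence $h_{\sigma,b}(\xi)=n_{\sigma,b}\neq0$. This proves linear independence and part 3. ∎

### 2.3. Twisted structure sheaves

Write $\alpha\gtrdot\sigma$ if $\sigma$ is a facet of $\alpha$. In that case let $u_{\alpha/\sigma}$ be the generator of $N_\alpha/N_\sigma$ pointing into $\alpha$. For $\theta=m+w$ with $m\in M$ and $w\in\sigma^\perp$, define
$$\mathcal O_\sigma(\theta)=e^m\otimes\mathcal O_{V(\sigma)}\Bigl(-\sum_{\alpha\gtrdot\sigma}\lceil\langle w,u_{\alpha/\sigma}\rangle\rceil\,V(\alpha)\Bigr).$$
For $\theta\notin W_\sigma$, put $\mathcal O_\sigma(\theta)=0$. Let $x_\sigma(\theta)\in G^T(X)$ be the class of this sheaf. The usual description of the sections of an invariant Weil divisor gives
$$h_{\rho,m}\bigl(x_\sigma(\theta)\bigr)=\mathbf 1[\sigma\le\rho,\ m-\theta\in\rho^\vee\cap\sigma^\perp]\tag{10}$$
for all $\rho,m,\theta$.

By (10) and Lemma 2, the class does not depend on the decomposition of $\theta$, and
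$$x_\sigma(0)=x_\sigma,\qquad x_\sigma(\theta+m)=e^mx_\sigma(\theta).$$
Also, $x_\sigma(\theta)$ is constant on the cells of the arrangement of hyperplanes $\langle\theta,u\rangle=j$, where $u$ is a primitive ray generator and $j\in\mathbb Z$.

## 3. Proof of Theorem A

**Proposition 3 (wall crossing).** *Let $F(\sigma,\theta)=x_\sigma(\theta)$. For all $\tau\in\Sigma$ and $w\in\tau^\perp$,*
$$x_\tau(w)-x_\tau=J_\tau F(w).$$

*Proof.* By Lemma 2, it suffices to check the identity after applying each $h_{\rho,m}$. By (10), every term vanishes unless $\tau\le\rho$ and $m\in\tau^\perp$, so assume both. Put
$$a(t)=h_{\rho,m}(x_\tau(tw))=\mathbf 1[m-tw\in\rho^\vee].$$
This is the indicator of a closed, possibly empty, interval. We claim that its one-sided limits satisfy
$$a(t^\pm)-a(t)=\sum_{\sigma\in\mathcal P_\tau(\pm w)}(-1)^{\dim\sigma-\dim\tau}\,h_{\rho,m}(x_\sigma(tw)).\tag{11}$$

If $a(t)=0$, both sides vanish. Otherwise $\kappa=\rho\cap(m-tw)^\perp$ is a face of $\rho$ containing $\tau$, and $h_{\rho,m}(x_\sigma(tw))=\mathbf 1[\sigma\le\kappa]$.

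The function $m-tw$ is positive on the rays of $\rho$ outside $\kappa$. So for small $s>0$, we have $m-(t\pm s)w\in\rho^\vee$ exactly when $\pm w\le0$ on $\kappa$. The left side of (11) is therefore
$$-\mathbf 1[\pm w\text{ takes a positive value on }\kappa].$$
Now (11) is Lemma 1 applied to the image of $\kappa$ in $N_{\mathbb R}/\operatorname{span}\tau$, whose faces correspond to the cones $\sigma$ with $\tau\le\sigma\le\kappa$.

To finish, substitute (11) into
$$a(1)-a(0)=\sum_{0\le t<1}\bigl(a(t^+)-a(t)\bigr)-\sum_{0<t\le1}\bigl(a(t^-)-a(t)\bigr).\qquad∎$$

Proposition 3 shows that the classes $x_\sigma(\theta)$ satisfy the recursion (3). By descending induction, every weight $g$ satisfies
$$\hat g(\sigma,\theta)=g\bigl(x_\sigma(\theta)\bigr).\tag{12}$$
Thus $\hat g$ is independent of the bases, and
$$\hat g(\tau,w)=g(\tau)+J_\tau\hat g(w)\qquad\text{for every }w\in\tau^\perp.\tag{13}$$

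*Proof of Theorem A.* Let $q\in M(\tau)$ and $\sigma\in\mathcal P_\tau(\pm q)$. Then $tq\in W_\sigma$ if and only if $td_\sigma\in\mathbb Z$. So the right side of (5) is $J_\tau\hat g(q)$. By (13), every weight satisfies (5). In particular, so does the weight $\sigma\mapsto x_\sigma$ with values in $G^T(X)$.

Let $Q$ be the $R$-module with generators $[\sigma]$ for $\sigma\in\Sigma$ and relations (5) for $q\in S_\tau$, expanded using (4). We have just obtained an $R$-linear map $Q\to G^T(X)$ with $[\sigma]\mapsto x_\sigma$.

Let $Q_d$ be the submodule generated by the cones of dimension at least $d$. Relation (5) gives
$$e^q[\tau]\equiv[\tau]\pmod{Q_{\dim\tau+1}}$$
for $q\in S_\tau$, and hence for all $q\in M(\tau)$. By descending induction on $d$, the elements $e^b[\sigma]$ with $b\in B_\sigma$ generate $Q$ as an abelian group. By Lemma 2, their images form a $\mathbb Z$-basis of $G^T(X)$. Hence $Q\to G^T(X)$ is an isomorphism.

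This proves the presentation of $G^T(X)$ and the characterization of weights. The presentation of $G(X)$ follows from (9). ∎

## 4. Euler characteristics of the twisted sheaves

Call a lattice polytope $P\subset M_{\mathbb R}$ *compatible* with a fan if $u\mapsto\min_{p\in P}\langle p,u\rangle$ is linear on each cone. Let $P^\sigma$ be the face on which the vectors in $\sigma^\circ$ attain their minimum. Let $L_P$ be the equivariant line bundle generated on $U_\rho$ by the character of any vertex of $P^\rho$.

The next lemma is a numerical form of Demazure vanishing.

**Lemma 4.** *Let $\Delta$ be a fan with convex support $|\Delta|$, let $P$ be compatible with $\Delta$, and let $\sigma\in\Delta$. Then*
$$\sum_i(-1)^i\dim H^i\bigl(X_\Delta,L_P\otimes\mathcal O_\sigma(\theta)\bigr)_m=\mathbf 1\bigl[m-\theta\in P^\sigma+(|\Delta|^\vee\cap\sigma^\perp)\bigr].$$

*Proof.* Put $y=m-\theta$. For $\rho\ge\sigma$, put $C_\rho=\rho+\operatorname{span}\sigma$, so that $C_\rho^\vee=\rho^\vee\cap\sigma^\perp$. A vertex $p$ of $P^\rho$ satisfies $p\in P^\sigma\subset p+C_\rho^\vee$. By (10), the degree $m$ sections over $U_\rho$ therefore have dimension $\mathbf 1[y\in P^\sigma+C_\rho^\vee]$.

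Consider the closed polyhedron
$$K=\{u\in N_{\mathbb R}:\langle y-p,u\rangle\le-1\text{ for all vertices }p\text{ of }P^\sigma\}.$$
For any polyhedral cone $C$, the separation theorem shows that $y\notin P^\sigma+C^\vee$ if and only if $K\cap C\neq\emptyset$. That is,
$$\mathbf 1[y\in P^\sigma+C^\vee]=1-\epsilon(K\cap C).\tag{14}$$

Let $\rho_1,\dots,\rho_s$ be the cones containing $\sigma$. The $C_{\rho_i}$ are the preimages of the cones of the star fan of $\sigma$, so $C_{\rho_i}\cap C_{\rho_j}=C_{\rho_i\cap\rho_j}$. Their union is $|\Delta|+\operatorname{span}\sigma$. Indeed, for $u\in|\Delta|$ and $u_0\in\sigma^\circ$, convexity puts $u_0+tu$ in $|\Delta|$, and for small $t>0$ this point lies in some $\rho_i$.

The Čech complex of the cover of $V(\sigma)$ by the $U_{\rho_i}$ now has Euler characteristic
$$\sum_{\emptyset\ne I\subseteq\{1,\dots,s\}}(-1)^{|I|-1}\Bigl(1-\epsilon\bigl(K\cap\textstyle\bigcap_{i\in I}C_{\rho_i}\bigr)\Bigr)=1-\epsilon\bigl(K\cap(|\Delta|+\operatorname{span}\sigma)\bigr)$$
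in degree $m$. Apply (14) once more. ∎

**Corollary 5.**

1. *If $\Sigma$ is complete and $P$ is compatible with it, then*
$$\chi^T(L_P\cdot x_\sigma(\theta))=\sum_{m\in M\cap(\theta+P^\sigma)}e^m .$$
2. *Let $\pi:\tilde X\to X$ come from a subdivision $\tilde\Sigma$ of $\Sigma$. If $\sigma$ is the smallest cone of $\Sigma$ containing $\tilde\sigma\in\tilde\Sigma$, then $\pi_*x_{\tilde\sigma}(\theta)=x_\sigma(\theta)$ for all $\theta\in M_{\mathbb R}$.*

*Proof.* Part 1 is the case $|\Delta|=N_{\mathbb R}$ of Lemma 4.

For part 2, apply $h_{\rho,m}$. Both sides vanish unless $\sigma\le\rho$. If $\sigma\le\rho$, use Lemma 4 for the subdivision of $\rho$, with $P=\{0\}$. It gives
$$h_{\rho,m}(\pi_*x_{\tilde\sigma}(\theta))=\mathbf 1[m-\theta\in\rho^\vee\cap\tilde\sigma^\perp].$$
Since $\tilde\sigma$ meets $\sigma^\circ$, we have $\rho^\vee\cap\tilde\sigma^\perp=\rho^\vee\cap\sigma^\perp$. Conclude by (10) and Lemma 2. ∎

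**Lemma 6.** *Let $X$ be smooth and projective, and let $S\to T$ be a homomorphism of tori. Suppose that $\xi\in G^S(X)$ satisfies $\chi^S(L_P\cdot\xi)=0$ for every lattice polytope $P$ with normal fan $\Sigma$. Then $\xi=0$.*

*Proof.* These $L_P$ are the ample $T$-equivariant line bundles. We first show that they span $G^T(X)$ over $R$.

By Koszul resolutions, each $x_\sigma$ is a combination of equivariant line bundles. Fix an ample $L_P$. The characters of the vertices $p$ generate it, so their Koszul complex gives $\prod_p([L_P]-e^p)=0$. The constant term of this polynomial is a unit of $R$. Hence $1$ is an $R$-combination of positive powers of $[L_P]$ and, by iteration, of arbitrarily high powers. Multiplying by any equivariant line bundle expresses that bundle as a combination of ample ones.

It follows that $\chi^S(x_\sigma\xi)=0$ for all $\sigma$. Lemma 2, applied to $X\times X$, gives $\delta_*[\mathcal O_X]=\sum r_{\sigma\tau}\,x_\sigma\boxtimes x_\tau$ for some $r_{\sigma\tau}\in R(S)$. Therefore
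$$\xi=\mathrm{pr}_{2*}\bigl(\mathrm{pr}_1^*\xi\cdot\delta_*[\mathcal O_X]\bigr)=\sum r_{\sigma\tau}\,\chi^S(x_\sigma\xi)\,x_\tau=0.\qquad∎$$

## 5. Toric morphisms and the proof of Theorem B

Let $\Sigma'$ and $\Sigma$ be complete fans, and let $f:N'\to N$ be a lattice map sending each cone of $\Sigma'$ into a cone of $\Sigma$. Let $\varphi:X'\to X$ be the induced morphism and $f^t:M_{\mathbb R}\to M'_{\mathbb R}$ the transpose. The torus $T'$ acts on $X$ through $T$. We use the convention $e^\zeta=0$ for $\zeta\in M'_{\mathbb R}\setminus M'$.

**Theorem C.** *Let $v\in N_{\mathbb R}$ and $\eta\in M'_{\mathbb R}$ be arbitrary, and put $E_\sigma=\{u\in N'_{\mathbb R}:f(u)+v\in\sigma^\circ\}$. Then in $G^{T'}(X)$,*
$$\varphi_*x'_0(\eta)=\sum_{\sigma\in\Sigma}\epsilon(E_\sigma)\int_{M_{\mathbb R}/M}e^{\eta-f^t\theta}\,x_\sigma(\theta)\,d\epsilon(\theta).\tag{15}$$

Here $x'_0(\eta)$ is the twisted class of the zero cone of $\Sigma'$. By §2.3, the integrand is $M$-periodic and constant on the cells of a locally finite arrangement.

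*Proof.* **Step 1: $X$ is smooth and projective.** Fix a lattice polytope $P$ with normal fan $\Sigma$. Fix $m'\in M'$ and put $z=m'-\eta$. Let $\lambda(\xi)$ be the coefficient of $e^{m'}$ in $\chi^{T'}(L_P\cdot\xi)$. By Lemma 6, it suffices to show that $\lambda$ takes the same value on both sides of (15).

We have $\varphi^*L_P=L_{f^tP}$. By the projection formula and Corollary 5, the value on the left side is $\mathbf 1[z\in f^tP]$.

For the right side, put $P_z=\{y\in P:f^ty=z\}$ and $K_\sigma=P_z\cap P^\sigma$. Corollary 5 gives
$$\lambda\bigl(e^{\eta-f^t\theta}x_\sigma(\theta)\bigr)=\#\{m\in M:m-\theta\in K_\sigma\}.$$
The sets $m-\Pi$ tile $M_{\mathbb R}$, so the integral of this function is
$$\sum_{m\in M}\epsilon\bigl(K_\sigma\cap(m-\Pi)\bigr)=\epsilon(K_\sigma)=\mathbf 1[K_\sigma\ne\emptyset].$$
The sets $E_\sigma$ partition $N'_{\mathbb R}$. Hence the value of $\lambda$ on the right side of (15) is $\epsilon(D)$, where $D$ is the union of those $E_\sigma$ with $K_\sigma\neq\emptyset$. Equivalently, $D$ is the set of $u$ for which $f(u)+v$ attains its minimum over $P$ at some point of $P_z$.

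If $z\notin f^tP$, then $D$ is empty, as required. Otherwise put $\mu=\min_{y\in P_z}\langle y,v\rangle$. The minimum of $f(u)+v$ over $P_z$ is $\langle z,u\rangle+\mu$, so
$$D=\{u:\langle f^ty-z,u\rangle+\langle y,v\rangle\ge\mu\text{ for all vertices }y\text{ of }P\}.$$
This is a closed convex polyhedron. If it were empty, Farkas' lemma would give a convex combination $\bar y$ of the vertices with $f^t\bar y=z$ and $\langle\bar y,v\rangle<\mu$. That contradicts the definition of $\mu$. So $\epsilon(D)=1$, as required.

**Step 2: $X$ is complete.** Choose a smooth projective subdivision $\tilde\Sigma$ of $\Sigma$ [CLS, Theorems 6.1.18 and 11.1.9]. Subdivide $\Sigma'$ by intersecting its cones with the preimages of the cones of $\tilde\Sigma$. Apply Step 1 to the resulting morphism $\tilde X'\to\tilde X$, and push the identity forward to $X$.

By Corollary 5, the left side becomes $\varphi_*x'_0(\eta)$. On the right side, $x_{\tilde\sigma}(\theta)$ becomes $x_\sigma(\theta)$, where $\tilde\sigma^\circ\subset\sigma^\circ$. Finally, $E_\sigma$ is the disjoint union of the $E_{\tilde\sigma}$ with $\tilde\sigma^\circ\subset\sigma^\circ$. Additivity of $\epsilon$ gives (15). ∎

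*Proof of Theorem B.* By (12), formula (7) follows from the following identity in $G^T(X\times X)$:
$$\delta_*x_\gamma(\eta)=\sum_{(\sigma,\tau)\in\mathcal D_\gamma(v)}(-1)^{\operatorname{rk}(N_\sigma\cap N_\tau)-\dim\gamma}\int_{M_{\mathbb R}/M}x_\sigma(\theta)\boxtimes x_\tau(\eta-\theta)\,d\epsilon(\theta).\tag{16}$$

**Complete fans, $\gamma=0$.** Apply Theorem C to $f(u)=(u,u)$, with displacement vector $(-v,0)$. Then $E_{\sigma\times\tau}=(\sigma^\circ+v)\cap\tau^\circ$. When nonempty, this is the relative interior of $(\sigma+v)\cap\tau$. That polyhedron contains no line, has dimension $\operatorname{rk}(N_\sigma\cap N_\tau)$, and has recession cone $\sigma\cap\tau$. So (8) gives the index set and the signs in (16).

The integrand in (15) is $e^{\eta-\theta-\theta'}x_\sigma(\theta)\boxtimes x_\tau(\theta')$. Choose $\Pi$ with $0\in\Pi$, and integrate over the fundamental parallelepiped
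$$\{(\theta,\theta'):\theta\in\Pi,\ \eta-\theta-\theta'\in\Pi\}.$$
There the integrand is supported on $\theta'=\eta-\theta$. This proves (16).

**Complete fans, any $\gamma$.** For $\sigma,\tau\ge\gamma$ we have $W_\sigma+W_\tau\subseteq W_\gamma$. So both sides of (16) vanish unless $\eta\in W_\gamma$. After multiplying by some $e^m$, we may assume $\eta\in\gamma^\perp$. The integrands are supported on $W_\gamma/M=\gamma^\perp/M(\gamma)$.

Apply the previous case to $V(\gamma)$, let $T$ act through the dense torus of $V(\gamma)$, and push forward to $X\times X$. Let bars denote images modulo $\operatorname{span}\gamma$. Then:

- $\bar\sigma\cap\bar\tau=0$ if and only if $\sigma\cap\tau=\gamma$;
- $\bar v\in\bar\tau^\circ-\bar\sigma^\circ$ if and only if $v\in\tau^\circ-\sigma^\circ$, since the latter set is invariant under $\operatorname{span}\gamma=\gamma-\gamma$;
- $\operatorname{rk}(N_{\bar\sigma}\cap N_{\bar\tau})=\operatorname{rk}(N_\sigma\cap N_\tau)-\dim\gamma$.

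This gives (16).

**Arbitrary fans.** Every fan is a subfan of a complete fan [Su]. Restrict (16) for such a completion to the open set $X\times X$. The terms involving a cone outside $\Sigma$ restrict to zero, and what remains is (16) for $\Sigma$.

**Generic $v$.** For $(\sigma,\tau)\in\mathcal D_\gamma(v)$, genericity forces $N_\sigma+N_\tau$ to have rank $n$. Hence $\operatorname{rk}(N_\sigma\cap N_\tau)=\dim\sigma+\dim\tau-n$. For $\eta=0$, the integrand in (7) is supported on
$$H_{\sigma\tau}=\operatorname{Hom}\bigl(N/(N_\sigma+N_\tau),\mathbb R/\mathbb Z\bigr),$$
which has order $[N:N_\sigma+N_\tau]$. This proves (6). ∎

## 6. Closed formulas and sharpness

All weights in this section are ordinary, so $\hat g(\sigma,\theta)$ depends only on $\theta$ modulo $M$.

### 6.1. The type $B$ permutohedral fan

Let $N=M=\mathbb Z^n$, and put $e_{-i}=-e_i$ and $e_S=\sum_{a\in S}e_a$. A set $S\subset\{\pm1,\dots,\pm n\}$ is *admissible* if it contains no pair $\{i,-i\}$. The type $B_n$ fan has a cone $\operatorname{cone}(e_{S_1},\dots,e_{S_k})$ for each chain $\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_k$ of admissible sets. The sets $S_j\setminus S_{j-1}$ are the *blocks* of the cone. The vectors $e_B$ of the blocks of $\sigma$ form a basis of $N_\sigma$.

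Suppose that $N_\sigma+N_\tau$ has rank $n$. Let $\Gamma_{\sigma\tau}$ be the bipartite multigraph whose two vertex classes are the blocks of $\sigma$ and the blocks of $\tau$. For each $i\in\{1,\dots,n\}$, it has an edge attached to the blocks that meet $\{\pm i\}$. This is a half-edge if there is only one such block.

The proof below shows that the cycles of $\Gamma_{\sigma\tau}$ are vertex-disjoint. At a vertex $B$ of a cycle, the two cycle edges correspond to two elements of $B$. Name them $a_B$ and $b_B$, in either order.

Let $\mathcal C$ be a set of cycles. A *$\mathcal C$-refinement* of $\sigma$ is a chain containing that of $\sigma$, possibly equal to it, with the following property: each new set contains $a_B$ but not $b_B$ for some block $B$ of $\sigma$ on a cycle in $\mathcal C$. Define $\mathcal C$-refinements of $\tau$ in the same way.

**Corollary 7.** *The weights on the type $B_n$ fan are the solutions of (1), where $q$ runs over the vectors $e_a-e_b$ with $a,b$ in one block of $\tau$, and the vectors $e_i$ such that no block of $\tau$ meets $\{\pm i\}$. For generic $v$,*
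$$(g_1g_2)(\gamma)=\sum_{(\sigma,\tau)\in\mathcal D_\gamma(v)}\ \sum_{\mathcal C}\ \sum_{\alpha,\beta}(-1)^{\dim\alpha+\dim\beta-n-\dim\gamma}g_1(\alpha)g_2(\beta).$$
*Here $\mathcal C$ runs over all sets of cycles of $\Gamma_{\sigma\tau}$, including the empty set, and $\alpha,\beta$ run over the $\mathcal C$-refinements of $\sigma,\tau$.*

*Proof.* The listed vectors $q$ generate $M(\tau)$. Each pairs to $0$ or $\pm1$ with every ray generator of every cone containing $\tau$. So all $d_\sigma$ equal $1$, and (5) becomes (1).

The group $H_{\sigma\tau}$ consists of the $\theta\in(\mathbb R/\mathbb Z)^n$ with $\langle\theta,e_B\rangle=0$ at every vertex $B$. The matrix with rows $e_B$ has independent columns. Hence each component of $\Gamma_{\sigma\tau}$ is a tree with at most one extra edge or half-edge.

Removing leaves one at a time shows that $\theta_i=0$ unless $i$ lies on a cycle. Consecutive edges of a cycle satisfy $\theta_i=\pm\theta_j$. Going once around the cycle gives either no condition or $2\theta_i=0$, and finiteness of $H_{\sigma\tau}$ forces the latter. So the elements $\theta=-\theta$ of $H_{\sigma\tau}$ correspond to sets $\mathcal C$ of cycles, with $\theta_i=\frac12$ exactly on their edges.

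Such a $\theta$ is represented by
$$w=\tfrac12\sum_B(e_{a_B}-e_{b_B})\in\sigma^\perp,$$
summed over the blocks of $\sigma$ on these cycles. A set that can be added to the chain of $\sigma$ splits at most one block, so its ray generator pairs with $w$ to $0$ or $\pm\frac12$. Thus only $t=0$ contributes to $J_\sigma\hat g(w)$, and (13) gives
$$\hat g(\sigma,\theta)=\sum_{\alpha\in\{\sigma\}\cup\mathcal P_\sigma(w)}(-1)^{\dim\alpha-\dim\sigma}g(\alpha).$$
The cones in this sum are the $\mathcal C$-refinements of $\sigma$. The same argument applies to $\tau$. Substitute into (6). ∎

### 6.2. Dimension at most three

Let $\Sigma$ be complete. The fixed points of $X$ are connected by invariant rational curves, so they share one class $p\in G(X)$. For a weight $g$, put $r=g(p)$ and $\bar g(\sigma)=g(\sigma)-r$.

**Proposition 8.** *If $\dim\tau\ge n-2$ and $w\in\tau^\perp\setminus M$, then*
$$\hat g(\tau,w)=\bar g(\tau)-\sum_{\sigma\gtrdot\tau}\lceil\langle w,u_{\sigma/\tau}\rangle\rceil\,\bar g(\sigma).$$

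*Proof.* For $\sigma>\tau$, the variety $V(\sigma)$ is $\mathbb P^1$ or a point. So $x_\sigma(\theta)\equiv x_\sigma$ modulo $\mathbb Zp$ for all $\theta\in W_\sigma$. Put $k_\sigma=\lceil\langle w,u_{\sigma/\tau}\rangle\rceil$. Counting the values of $t$ in Proposition 3 gives
$$x_\tau(w)=x_\tau-\sum_{\sigma\gtrdot\tau}k_\sigma x_\sigma+cp$$
for some integer $c$. By Corollary 5 with $P=\{0\}$, we have $\chi(x_\tau(w))=0$, while every $x_\sigma$ has Euler characteristic $1$. So $c=\sum k_\sigma-1$. Apply $g$. ∎

For $n\le3$, this evaluates every nontrivial twisted value in (5) and (6).

**Example.** The fan of $\mathbb P(1,1,2)$ has rays $\rho_1,\rho_2,\rho_3$ through $(1,0)$, $(0,1)$, $(-1,-2)$. Balancing at the origin reads
$$g(\rho_1)=g(\rho_3),\qquad g(\rho_2)=2g(\rho_3)-r.$$
So a weight is an arbitrary triple $(s,t,r)$, where $s=g(0)$ and $t=g(\rho_1)$.

For $v=(1,1)$, the set $\mathcal D_0(v)$ has five pairs, and only $(\rho_3,\rho_1)$ has index $2$. Formula (6) gives
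$$(g_1g_2)(0)=s_1r_2+r_1s_2-t_1r_2-r_1t_2+t_1t_2+(t_1-r_1)(t_2-r_2).$$
The weight of $\mathcal O(2a)$ is $((a+1)^2,a+1,1)$. For $\mathcal O(2a)\otimes\mathcal O(2b)$, the formula correctly returns $(a+b+1)^2$.

The monomial $r_1r_2$ arises from none of the five untwisted terms. So no choice of coefficients on $\mathcal D_0(v)$, even rational, repairs (2) in this example.

### 6.3. The untwisted rule does not extend

**Proposition 9.** *Let $\Sigma$ be smooth and projective but not strongly unimodular. Then (2) is false for some generic $v$. For the same $v$, it remains false if each term is multiplied by $[N:N_\sigma+N_\tau]$.*

*Proof.* Take two cones with finite index greater than $1$. Choosing a basis of $N_{\mathbb R}$ among their rays gives faces $\sigma_0,\tau_0$ with complementary spans, whose index is still greater than $1$. Choose a generic $v\in\tau_0^\circ-\sigma_0^\circ$, so that $(\sigma_0,\tau_0)\in\mathcal D_0(v)$.

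Let $L$ be ample, and take $g_1=g_2=g$, where $g(\xi)=\chi(L^a\cdot\xi)$. Let $\theta=m+w\in W_\sigma\setminus M$ and $d=n-\dim\sigma$. Then $\mathcal O_\sigma(\theta)=\mathcal O_{V(\sigma)}(-D)$, where $D$ is numerically equivalent to
$$\sum_{\alpha\gtrdot\sigma}\bigl(\lceil\langle w,u_{\alpha/\sigma}\rangle\rceil-\langle w,u_{\alpha/\sigma}\rangle\bigr)V(\alpha).$$
This real divisor is effective. It is nonzero because $w\notin M$ and the $u_{\alpha/\sigma}$ generate $N/N_\sigma$.

By Riemann–Roch, $g(\sigma)$ and $g(\sigma)-\hat g(\sigma,\theta)$ are polynomials in $a$ of degrees $d$ and $d-1$, with positive leading coefficients. So for $0\neq\theta\in H_{\sigma\tau}$, the polynomials
$$\hat g(\sigma,\theta)\hat g(\tau,-\theta)\qquad\text{and}\qquad g(\sigma)g(\tau)-\hat g(\sigma,\theta)\hat g(\tau,-\theta)$$
have positive leading coefficients. Their degrees are $2n-\dim\sigma-\dim\tau$ and $2n-\dim\sigma-\dim\tau-1$.

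Now compare with the correct formula (6) at $\gamma=0$. Every pair in $\mathcal D_0(v)$ has $\dim\sigma+\dim\tau\ge n$. The pairs with equality have sign $+1$ and include $(\sigma_0,\tau_0)$. Therefore (2) gives too small a coefficient of $a^n$, and its index-weighted version gives too large a coefficient of $a^{n-1}$. ∎
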